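\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{obs}[thm]{Observation}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\SL}{\mathrm{SL}_2(\mathbb{F}_p)}
\newcommand{\BF}{\mathrm{BF}}

\title{Emulation on Faulty Networks:\\ Bounded Degree, Linear Faults, and Constant Slowdown}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how many worst-case faults a bounded-degree network can suffer and still run every program of the fault-free network with constant slowdown. Leighton, Maggs and Sitaraman showed in 1992 that the $N$-node butterfly and shuffle-exchange networks tolerate $N^{1-\eta}$ faults in this sense, for every fixed $\eta>0$. To our knowledge, no connected bounded-degree network was known to tolerate more.

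We show that the answer is linear in $N$. Take any bounded-degree Cayley expander and let its generators act on both sides. After any $\varepsilon N$ nodes fail, the remaining network emulates $T$ steps of the whole network in $O(T+\log N)$ steps. The degree can be lowered to three, or, at the price of a larger constant degree, $\varepsilon$ can be any constant below $1$. For a suitable group the faulty network also emulates a butterfly of its own size. The main tool is a pruning theorem that preserves distances: after discarding a number of nodes proportional to the number of faults, \emph{every} remaining pair is joined by a fault-free path only a constant factor longer than before. The emulation is computed in deterministic polynomial time.
\end{abstract}

\section{Introduction}

A large parallel machine will contain broken processors, and we would like it to run the programs written for the intact machine at nearly full speed. Bagchi, Bhargava, Chaudhary, Eppstein and Scheideler~\cite{BBC} list two central questions about faulty networks. The first is how many faults a network can sustain and still have a component of linear size. The second is how many it can sustain and still emulate its fault-free self with constant slowdown. For bounded-degree networks and adversarial faults, expanders answer the first question with a linear number~\cite{AC88,Upfal}. This paper answers the second.

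We use the model of redundant emulation of Koch et al.~\cite{KLM}, as do \cite{LMS,CMS}. A \emph{guest} network computes in synchronous steps. At time $t$ each node has a state and a \emph{bundle}, consisting of one message for each neighbor. Both are determined by its state at time $t-1$ and the messages sent to it at time $t-1$. A \emph{host} network may keep several copies of a guest node, each of which starts with that node's state and bundle at time $0$. In one step a host node can advance one of its copies by one step, provided it holds the required messages, and can send one guest message along each incident edge. States are never transmitted. The host \emph{emulates} the guest if, for every $T$, it can bring some copy of every guest node to time $T$ in $O(T+\log N)$ steps. Here $N$ is the size of the fault-free network, so the slowdown is constant for $T\ge\log N$.

Faults are static and known, and a faulty node neither computes nor communicates. A network $G$ \emph{tolerates $f$ faults} if $G-F$ emulates $G$ for every set $F$ of at most $f$ nodes, with a constant independent of $N$ and $F$.

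We use two standard facts. First, emulations compose, because an emulation is itself a program of its host. Second, let guest and host have bounded degree. Suppose the guest maps to the host so that every host node receives $O(1)$ guest nodes (\emph{load}) and adjacent nodes land at distance $O(1)$ (\emph{dilation}). Then the host emulates the guest.

The second question of \cite{BBC} is at least as demanding as the first.

\begin{obs}\label{obs}
A host that emulates a connected $N$-node guest has a component with $\Omega(N)$ nodes.
\end{obs}

Indeed, a component that brings one copy to time $2N$ must bring every guest node to time $N$, so it performs $N^2$ guest steps in time $O(N)$. Arrays and butterflies fall into pieces of constant size when a small constant fraction of their nodes is deleted, so they cannot tolerate linearly many faults. A network that does must contain a large, highly connected part, and the faulty network then has to emulate that part as well.

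\subsection{Previous Work}

Earlier results either preserve the whole computation under few faults, or preserve something weaker under many faults.

The first kind begins with Leighton, Maggs and Sitaraman~\cite{LMS}. They proved that the $N$-node butterfly and shuffle-exchange networks tolerate $N^{1-\eta}$ worst-case faults for every fixed $\eta>0$. These were the first connected bounded-degree networks known to tolerate more than a constant number. Cole, Maggs and Sitaraman~\cite{CMS} proved that an $n\times n$ array with $n^{1-\eta}$ faults emulates $T$ steps of the intact array in time $O(T+n)$. Both papers hide the latency of long detours by redundant computation. We know of no later improvement on $N^{1-\eta}$ for any connected bounded-degree network. The hypercube tolerates a constant rate of faults~\cite{HLN}, but there the faults are random and the degree is unbounded.

Results of the second kind allow a linear number of faults. A faulty expander still contains long paths~\cite{AC88} and large bounded-degree trees~\cite{FP}. Most inputs and outputs of a faulty multibutterfly can still route packets~\cite{LM}. A faulty expander can be pruned to a large well-connected subgraph~\cite{Upfal,BBC}, even online~\cite{SW}. Constant-degree networks also support almost-everywhere reliable transmission against Byzantine faults~\cite{Upfal,BM}. None of this gives self-emulation with constant slowdown. Routing the guest's edges through a pruned expander uses paths of length $O(\log N)$, and gives only a logarithmic bound on the slowdown.

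\subsection{Our contribution}

\paragraph{Self-Emulation.}
Let $\Gamma$ be a group of order $N$, and let $A\subseteq\Gamma$ contain the identity and be closed under inverses. We call $(\Gamma,A)$ a \emph{$(d,\lambda_0)$-expander} if $|A|\le d$ and the operator $(P_Af)(x)=\E_{a\in A}f(ax)$ has $\ell_2$-norm at most $\lambda_0$ on functions of mean zero. The \emph{two-sided Cayley graph} $G(\Gamma,A)$ has node set $\Gamma$ and joins $x$ to $ax$ and to $xa$ for all $a\in A$. Loops and repeated edges are dropped. These graphs underlie the left-right Cayley complexes of coding theory~\cite{DELLM}; see also~\cite{PK}.

\begin{thm}[Self-Emulation]\label{thm:main}
For every $d$ and $\lambda_0<1$ there is an $\varepsilon>0$ such that, for every $(d,\lambda_0)$-expander $(\Gamma,A)$ with $|\Gamma|=N$, the network $G(\Gamma,A)$ tolerates $\varepsilon N$ faults. Given the faults, the emulation can be computed in deterministic polynomial time.
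\end{thm}

For an explicit family, take $\Gamma=\SL$ and $\mathsf a=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$. By Selberg's theorem, the Cayley graphs with generators $\mathsf a^{\pm1},(\mathsf a^{\top})^{\pm1}$ have second eigenvalue bounded away from $1$, uniformly in $p$ \cite[Section 4.4]{Lub}. Adding the identity gives $(5,\lambda_0)$-expanders for an absolute constant $\lambda_0<1$. We can then optimize either the degree or the fraction of faults.

\begin{cor}\label{cor}
\emph{(a)} For every sufficiently large $N$ there is a connected $N$-node network of maximum degree $3$ that tolerates $\Omega(N)$ faults.

\emph{(b)} For every $\rho<1$ there is an infinite family of connected bounded-degree networks that tolerate $\rho N$ faults.
\end{cor}

\paragraph{Classical Guests.}
One more generator makes the network at least as powerful as a butterfly.

\begin{thm}[Butterfly Emulation]\label{thm:butterfly}
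There are an $\varepsilon>0$ and an infinite family of $N$-node networks of degree at most $12$ that, after any $\varepsilon N$ faults, emulate every butterfly with at most $N$ nodes.
\end{thm}

A butterfly emulates a mesh of any fixed dimension and a shuffle-exchange network of its own size with constant slowdown~\cite{KLM}, so the same hosts serve these guests too.

\paragraph{Distance-Preserving Pruning.}
Our main tool concerns the metric of the faulty network.

\begin{thm}[Distance-Preserving Pruning]\label{thm:distance}
For every $d$ and $\lambda_0<1$ there are $\varepsilon,K>0$ such that the following holds for $G_0=G(\Gamma,A)$ whenever $(\Gamma,A)$ is a $(d,\lambda_0)$-expander. For every set $F$ of at most $\varepsilon N$ nodes there is a set $Y\supseteq F$ with $|Y|\le K|F|$ and
\[
\dist_{G_0-F}(x,y)\le K\dist_{G_0}(x,y)\qquad\text{for all }x,y\notin Y.
\]
\end{thm}

In the language of \cite{BDMS,HMO}, $G_0$ is a robust spanner of its own metric. Expansion alone does not imply this. In an expander of growing girth, a single fault puts nearby nodes on opposite sides of it almost the girth apart, and discarding $O(1)$ more nodes does not help.

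\section{Overview}\label{sec:overview}

It is convenient to amplify the expansion first. Assume $0<\lambda_0<1$ and $d\ge2$, and set
\[
\kappa=\left\lceil\frac{\ln(3d)}{\ln(1/\lambda_0)}\right\rceil,\qquad \delta=\frac1{20\kappa},\qquad C=10\kappa .
\]
Let $\nu\ge2$ be the least integer for which $\lambda:=\lambda_0^{\nu}\le\delta^2/100$, and let $h=\lceil\nu\log_2(3d)\rceil$. Let $B$ be the multiset of all products of $\nu$ elements of $A$. Write $G_0=G(\Gamma,A)$ and $G=G(\Gamma,B)$. Then $G_0\subseteq G$, and the ends of an edge of $G$ are at distance at most $\nu$ in $G_0$. A closed neighborhood in $G$ has at most $(3d)^{\nu}$ nodes, so
\begin{equation}\label{eq:ball}
\text{a ball of radius $k$ in $G$ has at most $\min\{2^{hk},\lambda^{-\kappa k}\}$ nodes.}
\end{equation}
Distances refer to $G$ unless stated otherwise. All hidden constants depend only on $d$ and $\lambda_0$.

The proof has two steps. The \emph{pruning} step uses the fact that left and right multiplication commute. Two nearby nodes can walk far away in one direction and then be joined by moves in the other. This gives many short random routes between them, each of which meets few bad nodes. The remaining bad stretches are repaired by induction.

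\begin{thm}[Pruning]\label{thm:prune}
To every $Z\subseteq\Gamma$ with $|Z|\le\delta N/10$ one can assign, in polynomial time, a set $Y=\cl(Z)\supseteq Z$ such that:
\begin{enumerate}
\item $|Y|\le2|Z|$, and $\cl(Z)\subseteq\cl(Z')$ whenever $Z\subseteq Z'$;
\item $\Pr_{b\in B}[bx\in Y]\le\delta$ for every $x\notin Y$;
\item $\dist_{G-Y}(x,y)\le C\dist_G(x,y)$ for all $x,y\notin Y$.
\end{enumerate}
\end{thm}

The \emph{reconfiguration} step turns this into an emulation. A guest node deep inside a faulty region has to move far away, so its messages travel far. As in \cite{MadH,KLM,LMS}, we hide a latency of order $r$ by recomputing the last $r$ steps of everything the node depends on. This takes $2^{O(r)}$ copies, which is affordable because deep nodes are exponentially rare.

The difficulty is to keep the load bounded at \emph{every} host node, since paths of all lengths up to $\log N$ compete for room. We treat every path we build as a new set of faults and prune again. The pruning may force other nodes to use a larger $r$, which creates more paths. To show that this stops, we use the accounting of the trimming procedure of Saranurak and Wang~\cite{SW}: earlier routing is kept while the pruned set grows, and the new demand caused by pruning is shown to be at most half of the total. The total is then within a constant factor of the initial damage.

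\begin{thm}[Reconfiguration]\label{thm:reconf}
There is a constant $\varepsilon_1>0$ such that $G-F$ emulates $G$ whenever $|F|\le\varepsilon_1N$. The emulation can be computed in deterministic polynomial time.
\end{thm}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:distance}]
Let $F_0$ be a set of faults in $G_0$, and let $F$ be the set of nodes within $G_0$-distance $\nu$ of $F_0$. Then $|F|\le2^h|F_0|$, and every edge of $G-F$ corresponds to a path of length at most $\nu$ in $G_0-F_0$. Hence $G_0-F_0$ emulates $G-F$. If $|F_0|\le2^{-h}\varepsilon_1N$, then $G-F$ emulates $G$, which contains $G_0$. This proves Theorem~\ref{thm:main}. If $|F_0|\le2^{-h}\delta N/10$, then $Y=\cl(F)$ has at most $2^{h+1}|F_0|$ nodes, and nodes $x,y\notin Y$ are at distance at most $\nu C\dist_{G_0}(x,y)$ in $G_0-F_0$. This proves Theorem~\ref{thm:distance}.
\end{proof}

Sections~\ref{sec:prune} and~\ref{sec:reconf} carry out the two steps, and Section~\ref{sec:discuss} proves Corollary~\ref{cor}. Appendix~\ref{app:grow} contains a subroutine for growing trees, and Appendix~\ref{app:bf} proves Theorem~\ref{thm:butterfly}.

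\section{The Pruning Step}\label{sec:prune}

\subsection{Preliminaries}

Define $(Pf)(x)=\E_{b\in B}f(bx)$ and $(Qf)(x)=\E_{b\in B}f(xb)$. These operators commute. We have $P=P_A^{\nu}$, and $Q$ is conjugate to $P$ by the map $x\mapsto x^{-1}$. So both have norm at most $\lambda$ on functions of mean zero. The number $P^iQ^j\one_Y(z)$ is the probability that $i$ random left steps and $j$ random right steps take $z$ into $Y$.

\begin{lem}\label{lem:sample}
If $|Y|\le\delta N/2$, then at most $4\lambda^{2(i+j)}|Y|/\delta^2$ nodes $z$ satisfy $P^iQ^j\one_Y(z)>\delta$.
\end{lem}

\begin{proof}
The function $f=\one_Y-|Y|/N$ has mean zero and $\|f\|_2^2\le|Y|$. Thus $\|P^iQ^jf\|_2^2\le\lambda^{2(i+j)}|Y|$, while each such $z$ has $P^iQ^jf(z)>\delta/2$.
\end{proof}

\subsection{Pruning at All Scales}

The rule of \cite{LM,Upfal} discards a node when too many of its neighbors have been discarded. We apply such a rule to walks of every length, in the spirit of the multiscale notion of sparseness of G\'acs~\cite{Gacs}.

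\begin{defn}
A set $Y$ \emph{endangers} a node $x$ if there are integers $i,j\ge0$ with $m:=\max\{i,j\}\ge1$ and a node $z$ with $\dist(x,z)\le m/\kappa$ such that $P^iQ^j\one_Y(z)>\delta$. The \emph{closure} $\cl(Z)$ is the smallest superset of $Z$ that contains every node it endangers.
\end{defn}

A node endangered by $Y$ is endangered by every superset of $Y$. Hence the closure exists, is monotone in $Z$, and is obtained from $Z$ by adding endangered nodes one at a time.

\begin{lem}\label{lem:small}
If $|Z|\le\delta N/10$, then $|\cl(Z)|\le2|Z|$.
\end{lem}

\begin{proof}
Let $|Y|\le\delta N/2$. There are $2m+1\le3m$ pairs $(i,j)$ with maximum $m$, and by \eqref{eq:ball} a ball of radius $m/\kappa$ has at most $\lambda^{-m}$ nodes. By Lemma~\ref{lem:sample}, the number of nodes endangered by $Y$ is at most
\[
\sum_{m\ge1}3m\,\lambda^{-m}\,\frac{4\lambda^{2m}|Y|}{\delta^2}\le\frac{48\lambda}{\delta^2}|Y|\le\frac{|Y|}2 .
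\]
The empty set endangers nothing, so assume $Z\ne\emptyset$. Build the closure one node at a time, and suppose the current set has size at most $2|Z|$. After one more addition the set $Y$ has size at most $3|Z|\le\delta N/2$, and it endangers every node of $Y\setminus Z$. So $|Y|\le|Z|+|Y|/2$, that is, $|Y|\le2|Z|$ again.
\end{proof}

\subsection{Short Paths outside the Closure}

\begin{lem}\label{lem:stretch}
Suppose $Y$ contains every node it endangers. Then $\dist_{G-Y}(x,y)\le C\dist_G(x,y)$ for all $x,y\notin Y$.
\end{lem}

\begin{proof}
We use induction on $k=\dist_G(x,y)$. The case $k=0$ is trivial. Since left and right steps commute, we can write
\[
x'=xa_1\cdots a_{k-e},\qquad y=b_e\cdots b_1x'
\]
for some $0\le e\le k$ and $a_l,b_l\in B$. All nodes $xa_1\cdots a_l$ and $b_l\cdots b_1x'$ are within distance $k$ of $x$.

Let $m=\kappa k$. Choose $g_1,\dots,g_m,g'_1,\dots,g'_m\in B$ uniformly and independently, and put $\alpha_i=g_i\cdots g_1$ and $\beta_j=g'_1\cdots g'_j$, with $\alpha_0=\beta_0=1$. Starting at $x$, walk through the following nodes in order.
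\[
\begin{array}{lll}
\text{node}&\text{range}&\text{probability of lying in }Y\\\hline
\alpha_ix& i=1,\dots,m& P^i\one_Y(x)\\
\alpha_mxa_1\cdots a_l& l=1,\dots,k-e& P^m\one_Y(xa_1\cdots a_l)\\
\alpha_mx'\beta_j& j=1,\dots,m& P^mQ^j\one_Y(x')\\
\alpha_ix'\beta_m& i=m-1,\dots,0& P^iQ^m\one_Y(x')\\
b_l\cdots b_1x'\beta_m& l=1,\dots,e& Q^m\one_Y(b_l\cdots b_1x')\\
y\beta_j& j=m-1,\dots,0& Q^j\one_Y(y)
\end{array}
\]
Consecutive nodes are equal or adjacent, the walk ends at $y$, and it has $4m+k\le5\kappa k=Ck/2$ steps.

Every probability in the table is at most $\delta$. In the first five rows this is because $x$ is not endangered; in rows two to five the walk has scale $m$ and starts within distance $k=m/\kappa$ of $x$. In the last row it is because $y$ is not endangered and $y\notin Y$. So the expected number of positions of the walk that lie in $Y$ is at most $5\kappa k\delta=k/4$. Fix an outcome with at most $k/4$ such positions.

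Consider a maximal run of $q\ge1$ consecutive positions in $Y$. The nodes just before and just after it lie outside $Y$, at distance at most $q+1\le2q\le k/2$. By induction they are joined in $G-Y$ by a path of length at most $2Cq$. Replace every run by such a path. The result is a walk from $x$ to $y$ in $G-Y$ of length at most $Ck/2+2C\cdot k/4=Ck$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:prune}]
Item 1 follows from Lemma~\ref{lem:small} and monotonicity. Item 2 is the case $(i,j)=(1,0)$, $z=x$ of the definition. Item 3 is Lemma~\ref{lem:stretch}. By Lemma~\ref{lem:sample}, only scales $m=O(\log N)$ can endanger a node, so the closure can be computed in polynomial time.
\end{proof}

\section{The Reconfiguration Step}\label{sec:reconf}

Let $\sigma\ge3h+2$ be the least integer with
\begin{equation}\label{eq:sigma}
2^{3h+2-\sigma}\le\frac1{32C\sigma},
\end{equation}
and put $\Lambda^*=2^{2h+3}|F|$. Choose the constant $\varepsilon_1$ so that $|F|\le\varepsilon_1N$ implies
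\begin{equation}\label{eq:eps}
2|F|+16C\sigma\Lambda^*\le\delta N/100 .
\end{equation}
Write $Y_0=\cl(F)$ and $W=\Gamma\setminus Y_0$.

\subsection{Preliminaries}

\paragraph{Layouts.} We describe an emulation by a static object.

\begin{defn}
A \emph{layout} of a guest in a host is a finite set of \emph{cells}. Each cell has a \emph{label}, which is a guest node, and a \emph{position}, which is a host node. There are two kinds of cells.
\begin{itemize}
\item A \emph{relay} with label $v$ has one \emph{input}, which is a cell with label $v$.
\item A \emph{replica} with label $v$ has, for each guest neighbor $u$ of $v$, one input with label $u$.
\end{itemize}
The position of a cell is equal or adjacent to the positions of its inputs, and every guest node is the label of some replica. The \emph{load} is the largest number of cells at one position. A \emph{timing} with \emph{period} $S$ is an integer function $\tau$ on the cells such that, whenever $c'$ is an input of $c$,
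\[
\tau(c)\ge\tau(c')+1\ \text{ if $c$ is a relay},\qquad
\tau(c)\ge\tau(c')+1-S\ \text{ if $c$ is a replica}.
\]
\end{defn}

\begin{lem}\label{lem:layout}
If a guest of bounded degree has a layout of load $O(1)$, and the layout has a timing with period $O(1)$ and $|\tau|=O(\log N)$, then the host emulates the guest.
\end{lem}

\begin{proof}
Add a constant to $\tau$ to make it positive, and divide time into rounds. In round $\tau(c)+St$, the cell $c$ outputs the time-$t$ bundle of its label. The bundle is delivered in the same round to all cells that have $c$ as an input, and they store it until it is needed.

A relay $c$ needs the time-$t$ bundle of its input $c'$. This was output in round $\tau(c')+St<\tau(c)+St$. A replica $c$ is a copy of its label and knows its time-$0$ bundle. For $t\ge1$ it needs the time-$(t-1)$ bundle of each input $c'$, which was output in round $\tau(c')+S(t-1)<\tau(c)+St$. Each cell outputs at most one bundle per round, so a round takes $O(1)$ host steps. There are $O(T+\log N)$ rounds.
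\end{proof}

\paragraph{Growing trees.} The next lemma is a version of the online matching property of expanders~\cite{FFP,FP,AC07}. We prove it in Appendix~\ref{app:grow}.

\begin{lem}\label{lem:grow}
There is a deterministic polynomial-time procedure that serves any adaptive sequence of at most $\delta N/100$ requests of the following kind. A request names a node $x\in W$, and no node is named more than ten times. The answer is a node of $W$ that is equal or adjacent to $x$, and all answers are distinct.
\end{lem}

We use it to embed binary trees on demand. A \emph{tree rooted at} $x\in W$ is an infinite complete binary tree whose root is \emph{placed} at $x$. To place a child of a vertex placed at $y$, we make a request at $y$ and place the child at the answer. (Trees have \emph{vertices}; networks have \emph{nodes}.) A vertex of depth $k$ lies within distance $k$ of its root. Each node carries at most one non-root vertex, over all trees. So if at most four trees are rooted at any node, no node is named more than ten times.

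Let $z$ be a placed vertex and $Y$ a set of nodes. To \emph{search from $z$ to depth $k$ against $Y$}, visit $z$ and its descendants at most $k$ levels below it in breadth-first order, placing those not yet placed. Stop at the first vertex that lies outside $Y$. If there is none, the search \emph{fails}. Two properties are immediate.
\begin{itemize}
\item[(S1)] Every vertex placed by a search, except possibly the last, lies in $Y$.
\item[(S2)] If the search succeeds $j$ levels below $z$, then the tree has at least $2^j-1$ placed non-root vertices. If it fails and $k\ge1$, then the tree has at least $2^k$.
\end{itemize}

\subsection{Moving the Pruned Nodes}

We first give every guest node $v$ a \emph{home} $\pi(v)$.

\begin{lem}\label{lem:home}
One can compute a map $\pi:\Gamma\to W$ and integers $s(v)\ge\dist(v,\pi(v))$ such that $\pi(v)=v$ and $s(v)=0$ for $v\in W$, the map $\pi$ is injective on $Y_0$, and $\sum_v(2^{s(v)}-1)\le4|F|$.
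\end{lem}

\begin{proof}
Use Lemma~\ref{lem:grow} for the empty fault set, so that trees may use all nodes. Root one tree at each $v\in Y_0$, and search it from the root against $Y_0$ with no limit on the depth. Non-root vertices occupy distinct nodes, so by (S1) the searches make at most $2|Y_0|\le4|F|\le\delta N/100$ requests in total. In particular they all succeed. Let $\pi(v)$ be the position of the vertex found and $s(v)$ its depth. That vertex is not the root, so $\pi$ is injective on $Y_0$. The bound on the sum follows from (S2).
\end{proof}

The trees in this proof only serve to choose the homes, and we now discard them.

\subsection{Building the Links}

Start the procedure of Lemma~\ref{lem:grow} afresh, for the fault set $F$. Give each guest node $v$ an \emph{in-tree} $I_v$ and an \emph{out-tree} $O_v$, both rooted at $\pi(v)$. At most four trees are rooted at any node. The out-tree will broadcast the bundles of $v$. The in-tree will hold the recomputation on which $v$ depends.

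Call $v$ \emph{plain} if $v$ and all its neighbors lie in $W$, and \emph{special} otherwise. There are at most $2^h|Y_0|\le2^{h+1}|F|$ special nodes, and only they need any work.

\begin{center}
\fbox{\begin{minipage}{0.94\linewidth}
\textbf{Reconfigure}$(F)$. Set $Z=F$. Throughout, $Y$ denotes $\cl(Z)$. For each special node $v$ in turn, run \textbf{Attempt}$(v,r)$ for $r=1,2,\dots$ until an attempt succeeds.

\medskip
\textbf{Attempt}$(v,r)$.
\begin{enumerate}
\item Place all vertices of $I_v$ of depth at most $hr$. To each walk $\omega$ in $G$ that starts at $v$ and has length $i\le r$, assign a vertex $z(\omega)$ of $I_v$ of depth $hi$, so that the one-step extensions of $\omega$ receive distinct descendants of $z(\omega)$.
\item For each such walk $\omega$ of length $r$, with last node $u$:
\begin{enumerate}
\item If $s(u)>\sigma r$ or $s(v)>\sigma r$, the attempt fails.
\item Search from $z(\omega)$, and from the root of $O_u$, both to depth $\sigma r$ against $Y$. If either search fails, the attempt fails.
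\item Join the positions of the two vertices found by a shortest path in $G-Y$, the \emph{link} of $\omega$. Add the nodes of the link to $Z$.
\end{enumerate}
\end{enumerate}
\end{minipage}}
\end{center}

The assignment in step 1 exists because $G$ has degree less than $2^h$. Nothing is undone when an attempt fails: placed vertices stay placed, and $Z$ and $Y$ only grow. Links avoid $F$ and are pairwise node-disjoint.

The two ends of a link are close in $G$. Go up $I_v$ to $\pi(v)$, then to $v$, along $\omega$ to $u$, then to $\pi(u)$, and down $O_u$. This route ignores the faults and has length at most
\[
(h+\sigma)r+s(v)+r+s(u)+\sigma r\le5\sigma r .
\]
So, as long as $|Z|\le\delta N/10$, Theorem~\ref{thm:prune} shows that
\begin{equation}\label{eq:link}
\text{each link built by Attempt$(v,r)$ exists and has at most $5C\sigma r$ edges.}
\end{equation}

\paragraph{Analysis.} Let the \emph{cost} of Attempt$(v,r)$ be $r2^{hr}$, and let $\Lambda$ be the total cost of the attempts started so far.

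\begin{lem}\label{lem:cost}
At all times $\Lambda\le\Lambda^*$, $|Z|\le\delta N/10$, and at most $\delta N/100$ requests have been made. In particular the algorithm terminates in polynomial time, and every attempt has $r\le\log_2N$.
\end{lem}

\begin{proof}
We use induction on the attempts. Suppose first that $\Lambda\le\Lambda^*$, where $\Lambda$ includes the full cost of the current attempt. An attempt builds at most $2^{hr}$ links, and by \eqref{eq:link} each has at most $6C\sigma r$ nodes. Going through the links one at a time and using \eqref{eq:eps}, we get, until the current attempt ends,
\[
|Z|\le|F|+6C\sigma\Lambda\le\delta N/10,\qquad |Y|\le2|F|+12C\sigma\Lambda .
\]
Let $n$ be the number of requests. An attempt places fewer than $2\cdot2^{hr}$ vertices in step 1 and runs at most $2\cdot2^{hr}$ searches. Apart from the vertices placed in step 1 and the last request of each search, all non-root vertices lie at distinct nodes of $Y$, by (S1). Hence
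\begin{equation}\label{eq:n}
n\le|Y|+4\Lambda\le2|F|+16C\sigma\Lambda^*\le\delta N/100 .
\end{equation}
This count includes a pending request, so Lemma~\ref{lem:grow} serves all of them.

It remains to show that $\Lambda\le\Lambda^*$ still holds when the next attempt starts. At that moment, give each guest node $u$ the weight
\[
w(u)=2^{s(u)}-1+\#\{\text{placed non-root vertices of $I_u$ and $O_u$}\}.
\]
By Lemma~\ref{lem:home} and \eqref{eq:n}, the total weight satisfies $w(\Gamma)\le6|F|+16C\sigma\Lambda^*$.

Suppose Attempt$(v,r)$ has failed. Then some node $u$ within distance $r$ of $v$, possibly $v$ itself, has $w(u)\ge2^{\sigma r}$. This is clear for a failure in step 2(a), and it follows from (S2) for a failure in step 2(b). So by \eqref{eq:ball}, Attempt$(v,r)$ has failed for at most $2^{hr}2^{-\sigma r}w(\Gamma)$ nodes $v$. Each such failure causes one attempt, of cost $(r+1)2^{h(r+1)}\le2^{(2h+1)r}$. By \eqref{eq:sigma}, the attempts with $r\ge2$, including the one about to start, cost at most
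\[
w(\Gamma)\sum_{r\ge1}2^{(3h+1-\sigma)r}\le2^{3h+2-\sigma}w(\Gamma)\le\frac{w(\Gamma)}{32C\sigma}\le|F|+\frac{\Lambda^*}2 .
\]
The attempts with $r=1$ cost at most $2^h\cdot2^{h+1}|F|$ in all. The sum of the two bounds is at most $\Lambda^*$, which completes the induction.

Finally, every attempt has $1\le r2^{hr}\le\Lambda^*\le N$. This bounds $r$, the number of attempts, and the work in each.
\end{proof}

\subsection{Hiding the Latency}

\begin{proof}[Proof of Theorem \ref{thm:reconf}]
We build a layout of $G$ in $G-F$ and apply Lemma~\ref{lem:layout}.

\emph{Cells.} Every guest node $v$ has a \emph{main} replica at $\pi(v)$. It serves as the cell at the roots of both $I_v$ and $O_v$. Each placed non-root vertex of $O_v$ holds a relay with label $v$, whose input is the cell at its parent.

If $v$ is plain, the inputs of its main replica are the main replicas of its neighbors. They are at adjacent positions because $\pi$ is the identity on $W$.

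If $v$ is special, consider only its successful attempt, with parameter $r$. We put a cell at $z(\omega)$ for each walk $\omega$ from $v$ of length $1,\dots,r$, labeled with the last node of $\omega$.
\begin{itemize}
\item If $\omega$ has length less than $r$, the cell is a replica.
\item If $\omega$ has length $r$ and ends at $u$, the cell is the last of a string of relays with label $u$. The string takes its input from the vertex found in $O_u$, runs along the link of $\omega$, and then climbs $I_v$ from the vertex found there to $z(\omega)$.
\end{itemize}
If $\omega$ extends $\omega'$ by one step, the cell at $z(\omega)$ feeds the replica at $z(\omega')$ through new relays at the $h-1$ tree vertices between them. Every replica now has one input for each neighbor of its label, and all positions lie in $W$.

\emph{Load.} A node holds at most two main replicas, lies on at most one link, and carries at most one non-root tree vertex. A non-root vertex holds at most $2^h$ cells. So the load is at most $2^h+3$.

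\emph{Timing.} Put $S=6C\sigma$. A \emph{chain} is a sequence of cells $c_0,\dots,c_j$ with $j\ge1$ in which each cell is an input of the next, $c_0$ is main, and $c_1,\dots,c_{j-1}$ are not. Its \emph{value} is $j$ minus $S$ times the number of replicas among $c_1,\dots,c_j$. The non-main cells contain no directed cycle, since data moves down an out-tree, along a link, and then up an in-tree. Set $\tau=0$ on main replicas. For any other cell, let $\tau$ be the largest value of a chain ending there. The timing inequalities hold at non-main cells by definition. They hold at main replicas provided every chain that ends at one has value at most $0$.

A chain ending at the main replica of a plain node has value $1-S$. Now take a chain ending at the main replica of a special node with parameter $r$. It descends at most $\sigma r$ levels of an out-tree, enters a link, follows it, and climbs at most $(\sigma+h)r$ levels of the in-tree. By \eqref{eq:link},
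\[
j\le\sigma r+1+5C\sigma r+(\sigma+h)r\le Sr .
\]
It enters exactly $r$ replicas, one for each of the lengths $r-1,\dots,0$. So its value is at most $0$.

The same count and Lemma~\ref{lem:cost} show that every chain has at most $S\log_2N$ steps and enters at most $\log_2N$ replicas. Thus $|\tau|\le S\log_2N$, and Lemma~\ref{lem:layout} applies.
\end{proof}

\section{Discussion}\label{sec:discuss}

\subsection{Degree Three and Any Constant Fault Rate}

\begin{proof}[Proof of Corollary \ref{cor}]
(a) Let $G_0$ be the network on $\SL$ from the introduction, which has degree at most $8$. By Bertrand's postulate we can choose $p$ so that $N/|\Gamma|$ lies between $8$ and an absolute constant. Replace each node by a path with at least $8$ and at most $O(1)$ nodes, using $N$ nodes in total, and attach its edges to distinct nodes of the path. The resulting network $G'$ has maximum degree $3$.

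Given faults $F'$ in $G'$, let $F$ be the set of nodes of $G_0$ whose paths meet $F'$. Then $G_0-F$ maps to $G'-F'$, and $G'$ maps to $G_0$, both with bounded load and dilation. Since $|F|\le|F'|$, Theorem~\ref{thm:main} applies when $|F'|\le\varepsilon|\Gamma|=\Omega(N)$.

(b) Take $G_0$ and $\varepsilon$ from Theorem~\ref{thm:main}, and choose $R$ with $\lambda_0^{2R}\le\varepsilon(1-\rho)^2$. Let $G'$ join all pairs of nodes at $G_0$-distance at most $2R+1$. Given faults $F'$ with $|F'|\le\rho N$, let $F$ be the set of nodes whose whole ball of radius $R$ in $G_0$ lies in $F'$. On $F$ the function $P_A^R\one_{F'}$ equals $1$, while its mean is at most $\rho$. As in Lemma~\ref{lem:sample}, $|F|\le\lambda_0^{2R}N/(1-\rho)^2\le\varepsilon N$.

Send each node outside $F$ to a surviving node of its ball. This maps $G_0-F$ to $G'-F'$ with bounded load and dilation at most $1$. So $G'-F'$ emulates $G_0-F$, which emulates $G_0$, which emulates $G'$.
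\end{proof}

\subsection{Open problems}

Our emulation uses redundant computation. Is there a connected bounded-degree network that maps into itself with constant load and dilation after any linear number of faults? Our faults are also static and known in advance, and the reconfiguration is centralized. A distributed version, or one that handles failures during the computation, would be of interest. Finally, the constants that our proof gives are very large, and we do not know the best slowdown for a given degree and fault rate.

\appendix

\section{Details of Tree Growth}\label{app:grow}

\begin{proof}[Proof of Lemma \ref{lem:grow}]
Since $4\lambda^2/\delta^2\le1/20$, Lemma~\ref{lem:sample} gives
\begin{equation}\label{eq:twenty}
\#\{x:P\one_U(x)>\delta\}\le|U|/20\qquad\text{whenever }|U|\le\delta N/2 .
\end{equation}
We maintain a set $X\subseteq W$ of \emph{open} nodes, initially empty. Each $x\in X$ has ten nodes of $W\cap Bx$ \emph{reserved} for it, and no node is reserved twice. Let $U$ be the set of reserved nodes, so $|U|=10|X|$. After $n$ requests we require that $|X|\le2n$ and that $P\one_U(x)\le\delta$ for all $x\in W\setminus X$.

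A request at an open node is answered by one of its reserved nodes that has not been used yet. If the $n$-th request names a node $x$ that is not open, we first open a batch $X'$ of nodes, as follows. Let $U_0$ be the current value of $U$, and start the batch with $x$. Whenever a node joins the batch, extend the reservations of the batch by ten augmenting paths, using only nodes of $W\setminus U_0$. This may exchange reservations inside the batch. It does not affect earlier batches, and it never removes a node from $U$. If some node $y\in W\setminus(X\cup X')$ now has $P\one_U(y)>\delta$, add $y$ to the batch and repeat. Otherwise add the batch to $X$.

We check by induction that each extension is possible and that $|X\cup X'|\le2n$. Just after a node joins, $10|X\cup X'|\le10(2n+1)\le30n\le\delta N/2$.

For Hall's condition, let $\emptyset\ne X''\subseteq X'$ and put $R=BX''\setminus(Y_0\cup U_0)$. Every $y\in X''$ has $P\one_{Y_0}(y)\le\delta$ by Theorem~\ref{thm:prune}(2). It also has $P\one_{U_0}(y)\le\delta$, because it was not open. Hence $P\one_R(y)\ge1-2\delta>\delta$. If $|R|<10|X''|$, then \eqref{eq:twenty} would give $|X''|\le|R|/20<|X''|$. So $|R|\ge10|X''|$, and the augmenting paths exist.

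For the size, note that $U$ only grows. So each node of $X\cup X'$ either was named in a request or satisfies $P\one_U>\delta$. By \eqref{eq:twenty}, $|X\cup X'|\le n+|U|/20=n+|X\cup X'|/2$, as required.
\end{proof}

\section{Emulating the Butterfly}\label{app:bf}

The butterfly $\BF_n$ has nodes $(i,z)$ with \emph{level} $0\le i\le n$ and $0\le z<2^n$. It joins $(i,z)$ to $(i+1,z')$ when the binary expansions of $z$ and $z'$ agree outside bit $i$.

Let $p\equiv\pm1\pmod 8$ be a large prime, so that $2=\theta^2$ for some $\theta\in\mathbb F_p$. Let $\Gamma=\SL$, $\mathsf b=\operatorname{diag}(\theta,\theta^{-1})$, and
\[
A=\{1,\ \mathsf a^{\pm1},\ (\mathsf a^\top)^{\pm1},\ \mathsf b^{\pm1}\}.
\]
The identity and the two extra generators change the spectral gap by at most a constant factor. So $(\Gamma,A)$ is a $(7,\lambda_0)$-expander for an absolute $\lambda_0<1$, and $G_0=G(\Gamma,A)$ has degree at most $12$. Define $G$ as in Section~\ref{sec:overview}. The faulty $G_0$ emulates $G_0$ by Theorem~\ref{thm:main}, and $G_0$ emulates $G$. It therefore suffices to emulate $\BF_n$ on the fault-free $G$.

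\subsection{Small Butterflies and Long Connections}

\begin{lem}\label{lem:copies}
Let $r=\lfloor\log_2p\rfloor$. Then $G$ contains at least $N/(4(r+1)2^r)$ node-disjoint copies of $\BF_r$.
\end{lem}

\begin{proof}
We have $\mathsf b\mathsf a\mathsf b^{-1}=\mathsf a^2$, and hence $\mathsf a^z\mathsf b^i\mathsf a^{\pm1}=\mathsf a^{z\pm2^i}\mathsf b^i$. The order $o$ of $\mathsf b$ satisfies $2^o\equiv1\pmod p$, so $o\ge r+1$. The $po$ distinct elements $\mathsf a^z\mathsf b^i$ with $0\le z<p$ and $0\le i<o$ form a subgroup. Choose one representative $x$ of each of its left cosets. For each $x$ and each $0\le j<\lfloor o/(r+1)\rfloor$, map $\BF_r$ to $\Gamma$ by
\[
(i,z)\ \mapsto\ x\,\mathsf b^{j(r+1)}\mathsf a^z\mathsf b^i
= x\,\mathsf a^{2^{j(r+1)}z}\,\mathsf b^{j(r+1)+i}.
\]
Since $2^r<p$, these maps are injective and have disjoint images. The images of adjacent nodes differ by right multiplication by $\mathsf b$ or $\mathsf a^{\pm1}\mathsf b$, so they are adjacent in $G$ because $\nu\ge2$. The number of copies is $\frac N{po}\lfloor\frac o{r+1}\rfloor\ge\frac N{2p(r+1)}$, and $p<2^{r+1}$.
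\end{proof}

Routing statements like the next one are well known for expanders~\cite{AC07}. It follows quickly from our tools.

\begin{lem}\label{lem:route}
Suppose we are given $O(N/\log N)$ pairs of nodes of $G$, and each node belongs to $O(1)$ pairs. Then the pairs can be joined by walks of length $O(\log N)$ that together visit each node $O(1)$ times.
\end{lem}

\begin{proof}
The diameter $D$ of $G$ is $O(\log N)$, since $\lambda<1$. Pairs with equal ends need no walk. By splitting the others into $O(1)$ families, we may assume that they are disjoint and that their number $k$ satisfies $k(CD+1)\le\delta N/400$.

Use Lemma~\ref{lem:grow} for the empty fault set, and root a tree at each end of each pair. Start with $Z=\emptyset$ and treat the pairs in turn. Search both trees against $Y=\cl(Z)$ with no limit on the depth. Join the positions found by a path of length at most $CD$ in $G-Y$, and add this path to $Z$.

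Throughout, $|Z|\le\delta N/400$, and by (S1) there are at most $|Y|+2k\le\delta N/100$ requests. So every step is possible. By (S2) each search ends at depth $O(\log N)$. The walk for a pair goes down one tree, along the path, and up the other tree. Each node carries at most one root and one non-root vertex, and lies on at most one path.
\end{proof}

\subsection{Proof of Theorem \ref{thm:butterfly}}

Let $(n+1)2^n\le N$. If $n\le r$, then $\BF_n$ is a subgraph of $\BF_r$ and we are done by Lemma~\ref{lem:copies}. Otherwise $r<n<3(r+1)$, as $N<p^3$. We use overlapping bands of levels, a form of the redundant computation of \cite{KLM,LMS}.

Put $k=\lfloor r/3\rfloor$. Split the levels of $\BF_n$ into $O(1)$ \emph{blocks} of at most $k$ consecutive levels. The \emph{window} of a block consists of all levels within distance $k$ of it. A window has at most $r$ levels, so the subgraph it induces fits into $2^{n-r}$ disjoint copies of $\BF_r$. Lemma~\ref{lem:copies} provides at least $2^{n-r}/4$ copies. Hence we can place one replica for each node of each window, with load $O(1)$, so that neighbors within a window have adjacent positions. Call a replica \emph{main} if its level belongs to the block of its window.

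A replica takes its inputs from its own window whenever possible. An input is missing only for replicas at distance exactly $k$ from their block. We feed each such replica by a string of relays from the main replica of the missing neighbor. There are $O(2^n)=O(N/\log N)$ of these connections, and each host node is an end of $O(1)$ of them. By Lemma~\ref{lem:route}, they can be built with load $O(1)$ and with at most $M=O(\log N)$ relays each.

Let $S_1=\lceil M/k\rceil=O(1)$ and $S=S_1+1$. Give a replica at distance $j$ from its block the time $\tau=jS_1$, and give the relays of each string the times $1,2,\dots$ in order. Neighboring replicas in a window have times that differ by at most $S_1=S-1$. Each string starts from a main replica, whose time is $0$. It ends with a relay of time at most $M$, which feeds a replica of time $kS_1\ge M$. So $\tau$ is a timing with period $S$ and $|\tau|=O(\log N)$, and Lemma~\ref{lem:layout} completes the proof.\qed

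\end{document}
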